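\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\KVol}{KVol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Algebraic intersection and systoles in every stratum of translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to universal constant factors, the infimum of KVol and the infimum of the systolic volume on every connected component of every stratum $\cH(k_1,\ldots,k_n)$ of translation surfaces of genus $g$. Both have the order of $\sum_i k_i\log^2(1+k_i)/\log^2 g$.
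\end{abstract}

\section{Introduction}
\subsection{Definitions}
Consider a closed oriented surface $X$ of genus $g\geq 1$ with a Riemannian metric, which may have conical points. We write $\Vol(X)$ for its area, $l(\alpha)$ for the length of a curve $\alpha$, and $\Int$ for the algebraic intersection form. Set
\[
K(X)=\sup_{\alpha,\beta}\frac{\Int(\alpha,\beta)}{l(\alpha)\,l(\beta)},
\qquad \KVol(X)=\Vol(X)\,K(X),
\]
where $\alpha$ and $\beta$ run over the closed curves of $X$. The scale invariant number $\KVol(X)$ controls the comparison between the stable norm and the Hodge norm on $H_1(X,\R)$, see \cite{MM}.

The systole $\sys(X)$ is the least length of a non-contractible closed curve, and the homological systole $\sys_h(X)$ is the least length of a closed curve which is not null-homologous. The ratio $\Vol/\sys^2$ is called the systolic volume. Massart and Muetzel \cite{MM} proved that
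\begin{equation}\label{MM}
1\leq \KVol(X)\leq 9\,\frac{\Vol(X)}{\sys_h(X)^2}\leq 9\,\frac{\Vol(X)}{\sys(X)^2}.
\end{equation}
They work with smooth metrics. The case of translation surfaces follows by enlarging the metric to a smooth one in arbitrarily small discs around the conical points. A lower bound for KVol is thus a systolic inequality. It is also a stronger statement, since it asks for two curves which cross, and it must hold for surfaces with arbitrarily short systole.

The basic problem, raised in \cite{MM}, is to find how small KVol can be. Among hyperbolic surfaces of genus $g$ its minimum has order $g/\log^2g$, by Jiang and Pan \cite{JiP}. This is also the order of the least systolic volume of a Riemannian surface of genus $g$, by Gromov \cite{Gr} and Buser and Sarnak \cite{BuS}.

For translation surfaces the problem was taken up by Cheboui, Kessi and Massart. They found the minimum of KVol on a family of Teichm\"uller disks \cite{CKM1}, and showed that the infimum is at most $2$ in genus two \cite{CKM2}. Boulanger \cite{B1} showed that the infimum is at most $g$ on each component of the stratum of surfaces with one conical point, and conjectured equality. Exact values of KVol are known for several families of Veech surfaces, a few of which have several conical points \cite{BLM,B2}. Here we consider all strata at once.

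\subsection{The stratum $\cH(\kappa)$}\label{strata}
Let $g\geq2$, and let $\kappa=(k_1,\ldots,k_n)$ be a list of positive integers with sum $2g-2$. The stratum $\cH(\kappa)$ consists of the translation surfaces with conical points $P_1,\ldots,P_n$ of angles $2\pi(k_1+1),\ldots,2\pi(k_n+1)$. We call $P_i$ a zero of order $k_i$.

We use the following results of Kontsevich and Zorich \cite{KZ}. When all the $k_i$ are even, a surface in $\cH(\kappa)$ has a parity
\begin{equation}\label{parity}
\sum_{j=1}^g(\ind a_j+1)(\ind b_j+1) \mod 2 .
\end{equation}
Here $(a_j,b_j)$ is any symplectic basis made of smooth simple closed curves which avoid the zeros, and $\ind$ is the turning number. Hyperelliptic components occur only when $n\leq 2$. For $g\geq4$, the stratum has exactly one non-hyperelliptic component if some $k_i$ is odd, and exactly one of each parity otherwise.

We attach to the stratum the numbers
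\[
w_i=\frac{\log(1+k_i)}{\log(2g-1)}\in(0,1],
\qquad
\Phi(\kappa)=\sum_{i=1}^n k_i\,w_i^2 .
\]
Throughout, $A\lesssim B$ means that $A\leq CB$ for a universal constant $C$, which depends neither on $g$ nor on $\kappa$. We write $A\asymp B$ when $A\lesssim B\lesssim A$. Note that
\[
g/\log^2 g\lesssim\Phi(\kappa)\leq 2g-2 .
\]

\subsection{Statement and discussion of the results}
\begin{theorem}\label{main}
Let $g\geq 2$, and let $\cC$ be any connected component of any stratum $\cH(\kappa)$ of genus $g$.
\begin{itemize}
\item[(a)] Every $X\in\cC$ satisfies $\KVol(X)\geq \Phi(\kappa)/(2\cdot 10^{6})$.
\item[(b)] Some $X\in\cC$ satisfies $\Vol(X)\lesssim\Phi(\kappa)\sys(X)^2$.
\end{itemize}
Therefore, by (\ref{MM}),
\[
\inf_{\cC}\KVol\ \asymp\ \inf_{\cC}\frac{\Vol}{\sys_h^2}\ \asymp\ \inf_{\cC}\frac{\Vol}{\sys^2}\ \asymp\ \frac{1}{\log^2 g}\sum_{i=1}^n k_i\log^2(1+k_i).
\]
\end{theorem}

For instance, when all zeros have order $k$, the three infima have order $g\log^2(1+k)/\log^2g$. The linear growth expected in \cite{B1} for one conical point turns out to hold far more generally, and we can say exactly when.

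\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] For $1\leq n\leq 2g-2$, the infimum of $\KVol$ over all translation surfaces of genus $g$ with $n$ zeros is $\asymp g\log^2(1+g/n)/\log^2g$. In particular it is linear in $g$ as soon as $n\leq g^{1-\delta}$ for a fixed $\delta>0$.
\item[(ii)] Along a sequence of strata with $g\to\infty$, the infimum of $\KVol$ is bounded below by a positive multiple of $g$ if and only if there is $\delta>0$ such that, for large $g$, the zeros of order at least $g^\delta$ have total order at least $\delta g$.
\end{itemize}
The same statements hold for the systolic volume.
\end{corollary}

Let us compare Theorem \ref{main} with what is known about systoles. The least systolic volume in $\cH(2g-2)$ is $\sqrt3(2g-1)/2$, by Judge and Parlier \cite{JP} and Boissy and Geninska \cite{BG}. Short homologically independent loops on surfaces with one or two zeros are studied in \cite{SHB}. In a general stratum, Gromov's inequality gives $\Vol/\sys^2\gtrsim g/\log^2g$, and Columbus, Herrlich, Muetzel and Weitze-Schmith\"usen \cite{CHMW} give $\Vol/\sys^2\geq\frac{\pi}{4}(1+\max k_i)$. Up to constants, part (a) contains both inequalities, and it is often stronger than either. If all the orders are close to $\sqrt g$, they give $g/\log^2g$ at best, whereas the true order is $g$.

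In the other direction, it was conjectured in \cite{CHMW} that Gromov's bound is sharp for translation surfaces of genus $g$ when no stratum is prescribed. Surfaces with large systoles were built by Buser, Makover and Muetzel \cite{BMM}, and Dozier \cite{Do} has recently obtained logarithmic growth of the systole. We claim no priority for that case. The point of part (b) is to reach the right order in each component of each stratum. As for KVol, it is observed in \cite{B1} that the work of Balacheff, Parlier and Sabourau \cite{BPS} yields the lower bound $g/\log^2g$ under an additional assumption on the systole. Part (a) needs no such assumption, and it sees the orders of the zeros.

Here is the idea of the proof of (a). Scale $X$ so that $K(X)=1$, and place around $P_i$ a ball whose radius is a small multiple of $w_i$. If these balls were embedded and disjoint, their area would be $\gtrsim\Phi(\kappa)$. By the Gauss--Bonnet formula, overlaps can spoil this estimate only by creating topology in the union of the balls, that is, handles or boundary curves. Many handles would produce two short curves which cross. Many short boundary curves force the surface to contain long necks, which carry the missing area. Both facts come from one lemma on weighted graphs.

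For (b), we build surfaces with long systole whose zeros all have the same order, as congruence quotients of a Coxeter group. We then assemble them along slits.

Several tools are borrowed. Lemma \ref{moore} is a weighted form of the Moore bound, in the spirit of \cite{AHL,BoS}. The use of such bounds to find short independent loops on a surface comes from \cite{BPS}, and the greedy subgraph in Lemma \ref{genus} from \cite{ADDJS}. Applying Gauss--Bonnet to parallel curves goes back to Fiala and Hartman \cite{Ha}. Congruence quotients were used to obtain large girth and systole in \cite{Ma,BuS}, and the choice of a small prime in Lemma \ref{block} is as in \cite{BR}.

The constants in Theorem \ref{main} are far from optimal, so its content lies in the uniformity in $g$ and $\kappa$. Two questions are not reached by this method.
\begin{question}
What is the exact infimum of $\KVol$ on a stratum with two zeros, for instance on $\cH(1,1)$?
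\end{question}
\begin{question}
On the principal stratum $\cH(1,\ldots,1)$, does $(\log^2g/g)\inf\KVol$ converge as $g\to\infty$?
\end{question}

\section{Preliminaries}
The universal cover of a translation surface is a CAT(0) space. So its balls are convex, and it contains exactly one locally geodesic path between any two points. In particular, closed local geodesics of the surface are not contractible. A local geodesic through a zero makes an angle at least $\pi$ on each side.

\subsection{Level curves and intersection}
For an integer homology class $h$ of $X$, let $\|h\|$ be the infimum of the total lengths of the families of closed curves which represent $h$. By bilinearity,
\begin{equation}\label{bilinear}
|\Int(h,h')|\leq K(X)\,\|h\|\,\|h'\|.
\end{equation}
Subsurfaces are compact, have piecewise smooth boundary, and carry their own path metric. We use the coarea inequality and slicing \cite[3.2 and 4.3]{Fe} in the following form. If $u$ is a $1$-Lipschitz function on such a surface $Y$, then
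\[
\int l\big(u^{-1}(s)\big)\,ds\leq\Vol(Y).
\]
Moreover, for almost every $s\notin u(\partial Y)$, the level $u^{-1}(s)$ carries a cycle, of length at most $l(u^{-1}(s))$, which is homologous to the union of the boundary curves on which $u<s$. Taking for $u$ the distance to a boundary curve gives at once the first lemma.

\begin{lemma}\label{collar}
Let $a$ be a boundary curve of a subsurface $Y\subset X$. If the open $s$-neighborhood $N$ of $a$ in $Y$ meets no other boundary curve, then $s\,\|a\|\leq\Vol(N)$.
\end{lemma}

\begin{lemma}\label{leaf}
Assume $K(X)=1$. Let $Y\subset X$ be a connected subsurface of positive genus, with a single boundary curve, of length at most $1/2$. Then $\Vol(Y)\geq1/4$.
\end{lemma}
\begin{proof}
Let $\ell>0$ be the infimum of the lengths of the closed curves of $Y$ which are non-zero in $H_1(Y,\Z)$, and put $\mu=\max(\ell,1/\ell)\geq 1$. Choose such a curve $a$, simple and interior to $Y$, with $l(a)=\ell+o(1)$. It does not separate $Y$. Cut $Y$ along $a$, and let $D$ be the distance between the two copies of $a$.

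A shortest arc between these copies, closed up along $a$, gives a curve $b$ with $\Int(a,b)=\pm1$ and $l(b)\leq D+l(a)/2$. We have $l(b)\geq\ell$ and $l(a)l(b)\geq1$. Hence
\[
D\geq\mu-\ell/2-o(1)\geq\mu/2-o(1).
\]
Let $u$ be the distance to one copy of $a$ in the cut surface. The set $u(\partial Y)$ is an interval of length at most $1/4$, and $\partial Y$ is null-homologous in $Y$. So for almost every $s\in(0,D)$ outside this interval, the level $u^{-1}(s)$ is homologous to $a$ in $Y$, and has length at least $\ell$. In the limit we get $\Vol(Y)\geq\ell(\mu/2-1/4)\geq\ell\mu/4\geq1/4$.
\end{proof}

\subsection{Short cycles in weighted graphs}
Graphs are finite, and may have loops and multiple edges. A cycle is an embedded circle, and $b_1$ denotes the first Betti number.

\begin{lemma}\label{moore}
Let $S\geq3$ be an integer. Let $G$ be a graph whose vertices carry integer weights $k_v\geq1$ with $\sum k_v<S$. If $b_1(G)>\frac18\sum k_v$, then $G$ contains a cycle $Z$ such that
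\[
\sum_{v\in Z}\log(1+k_v)\leq 50\log S .
\]
\end{lemma}
\begin{proof}
Replace $G$ by a subgraph which is minimal among those satisfying $b_1>\frac18\sum k_v$, the sum being over the vertices of the subgraph. Then $G$ is connected. Removing a vertex $v$ of degree $d_v$, with its edges, lowers $b_1$ by at most $d_v-1$. Minimality therefore gives $k_v<8(d_v-1)$, and in particular $d_v\geq2$.

Likewise, removing a chain of consecutive vertices of degree $2$ lowers $b_1$ by at most $1$. So such a chain has total weight at most $7$, and contributes at most $7\log2$ to the sum we want to bound. If $G$ is itself a cycle, we are done.

Otherwise, erase the vertices of degree $2$, and charge the contribution of each chain to the edge which now contains it. Every remaining vertex has $d_v-1\geq2$, so
\begin{equation}\label{charge}
\log(1+k_v)+7\log2\leq\log\big(8(d_v-1)\big)+7\log 2\leq11\log(d_v-1).
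\end{equation}
Start along a fixed oriented edge. On reaching a vertex $v$, choose uniformly at random one of the $d_v-1$ ways of going on without backtracking. As soon as the product of the numbers $d_v-1$ over the choices made is at least $S$, stop at the end of the chosen edge.

Each possible path has probability at most $1/S$, so there are at least $S$ such paths. There are fewer than $S$ vertices, so two of the paths end at the same vertex. Two distinct non-backtracking paths with the same endpoints cannot lie in a forest, so their union contains a cycle.

Along either path, the vertices at which a choice was made, except the last one, together with the edges leading to them, contribute at most $11\log S$ by (\ref{charge}). There remain three vertices and two edges, which contribute at most $3\log S+14\log2\leq12\log S$. The total for the cycle is thus at most $46\log S$.
\end{proof}

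\subsection{Two families of translation surfaces}
The first family is enough when $\Phi(\kappa)\asymp g$. It will also serve to connect the members of the second family.

\begin{lemma}\label{cylinder}
Every component $\cC$ of a stratum of genus $g\geq 2$ contains a surface with $\sys\geq3$ and $\Vol\leq18(2g-2)$. If there are exactly two zeros, we may require that they be joined by a horizontal saddle connection of length $1$.
\end{lemma}
\begin{proof}
By Zorich \cite{Zo}, every component of every stratum contains a surface made of a single horizontal cylinder. Such a surface has $2g-2+n\leq 2(2g-2)$ horizontal saddle connections. Each appears once on the top of the cylinder and once on the bottom. So their lengths and the height can be changed at will without leaving $\cC$, and we set them all equal to $3$.

If $n=2$, some horizontal saddle connection joins the two zeros, because the top of the cylinder passes through both. We give that one the length $1$ instead.

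All other saddle connections have length at least $3$. The systole is realized by a closed local geodesic made of saddle connections, which cannot use only the short one. Hence $\sys\geq3$.
\end{proof}

\begin{lemma}\label{block}
There is a universal constant $C_0\geq1$ with the following property. For all integers $k,\ell\geq1$ there is a translation surface tiled by unit squares, with $\sys\geq\ell$, such that every vertex of the tiling is a zero of order $k$, and the number $\nu$ of vertices is at most $(k+1)^{C_0\ell}$. Its area is $\nu(k+1)$.
\end{lemma}
\begin{proof}
Put $N=4(k+1)$. Tile the hyperbolic plane by regular right-angled pentagons, and let $W_5$ be the group generated by the reflections in the sides of one tile. The Tits representation \cite[5.3 and 5.4]{Hu} embeds $W_5$ in $GL_5(\Z)$. The five generators become matrices of $\ell^\infty$ operator norm $5$.

Take a row of $N-4$ consecutive tiles along one side of a line of the tiling, starting with the chosen tile. Their union is a convex right-angled $N$-gon. Let $W\subset W_5$ be generated by the reflections in its $N$ sides. Each of these is a word of length at most $2N$ in the generators of $W_5$. By Poincar\'e's polygon theorem, $W$ acts simply transitively on the tiles of a tiling by right-angled $N$-gons.

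The faces of the dual tiling are quadrilaterals. Making each of them a unit square, we obtain a simply connected flat surface $\widetilde Y$ whose vertices all have angle $N\pi/2=2\pi(k+1)$. The group $W$ acts on $\widetilde Y$ by isometries, and the $1$-skeleton is its Cayley graph. The angles are multiples of $2\pi$ and $\widetilde Y$ is simply connected, so $\widetilde Y$ has a translation structure. Taking linear parts gives a homomorphism from $W$ to the symmetry group of the square. Its kernel $W^0$ has index at most $8$.

Put $R=2\ell+2$. There are at most $N^{R+1}$ elements $\gamma\neq1$ of $W$ with word length at most $R$. For each of them, choose a non-zero entry of the matrix $\gamma-\mathrm{Id}$. It has absolute value at most $6^{2NR}$. The product $A$ of these absolute values satisfies $\log A\leq 4RN^{R+2}$. By Chebyshev's estimate, the product of the primes up to $x$ grows exponentially with $x$. So some prime $p\lesssim RN^{R+2}$ does not divide $A$.

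Let $\Gamma$ consist of the elements of $W^0$ which are congruent to the identity modulo $p$. It is a normal subgroup of $W$ of index at most $8p^{25}$. Since $N\leq(k+1)^3$, this index is at most $(k+1)^{C_0\ell}$ for a universal $C_0$. By the choice of $p$ and by normality, every $\gamma\neq1$ in $\Gamma$ moves every vertex by more than $R$ in the Cayley graph.

A geodesic between two vertices is a chain of straight segments between vertices. Each segment can be replaced by a staircase of edges which is at most $\sqrt2$ times longer. Also, every point lies within $1/\sqrt2$ of a vertex. So $\gamma$ moves every point of $\widetilde Y$ by at least $R/\sqrt2-\sqrt2\geq\ell$.

Thus $\Gamma$ acts freely, and $\widetilde Y/\Gamma$ is a closed translation surface with $\sys\geq\ell$. It has $\nu=[W:\Gamma]$ vertices and $\nu N/4$ squares.
\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{The lower bound}
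Let $X\in\cH(\kappa)$. We rescale it so that $K(X)=1$, and we put $V=\Vol(X)=\KVol(X)$. Give the zero $P_i$ the radius $r_i=w_i/200$. For $0<t\leq1/400$, define
\[
I(t)=\{i: r_i\geq2t\},\qquad M(t)=\sum_{i\in I(t)}k_i,\qquad
B(t)=\bigcup_{i\in I(t)}\overline{B}(P_i,r_i-t),
\]
where $\overline B(P,r)$ is the closed ball in $X$. Let $L(t)$ be the length of $\partial B(t)$. We shall prove that, for almost every $t$,
\begin{equation}\label{goal}
t\,M(t)\leq5L(t)+4V .
\end{equation}
We may assume that $I(t)$ is not empty, and we drop $t$ from the notation. Then $B=\{f\leq-t\}$, where
\[
f(x)=\min_{i\in I}\big(d(x,P_i)-r_i\big).
\]
A path from $P_i$ to $x$, with $i\in I$, is called \emph{optimal} if its length is $f(x)+r_i$. Optimal paths are geodesics, and $f$ grows at unit speed along them. If an optimal path to $x$ passes through $y$, its part before $y$ can be replaced by any optimal path to $y$, and the result is still optimal.

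\begin{lemma}\label{boundary}
For all but countably many $t$, the set $B$ is a subsurface with interior $U=\{f<-t\}$. Its boundary contains no zero, and consists of finitely many circular arcs which meet at interior angles at least $\pi$. Each arc is centered at a zero $Q\in U$, in the sense that its points are reached by optimal paths which end with a straight segment from $Q$, of length $\rho_Q=-t-f(Q)$.
\end{lemma}
\begin{proof}
The set $I$ takes finitely many values, so we may regard $f$ as fixed. We discard $t$ if $-t$ is the value of $f$ at a zero, at a strict local maximum, or at a regular point where two optimal paths arrive from opposite directions. In the last case the point lies on a saddle connection $\sigma$ between zeros $Q$ and $Q'$, and the value is $(f(Q)+f(Q')+l(\sigma))/2$. So only countably many values are discarded.

Let $f(x)=-t$, and lift to the universal cover. Near the lift $\tilde x$, the preimage of $B$ is a finite union of balls $\overline B(\widetilde P_i,r_i-t)$ which have $\tilde x$ on their boundary. Each of these balls is bounded, near $\tilde x$, by two circular arcs which are tangent at $\tilde x$. The arcs are centered at zeros lying on the geodesic from $\widetilde P_i$ to $\tilde x$.

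The inner normals of these balls at $\tilde x$ lie in an open half-plane. Otherwise two of them would be opposite, or $x$ would be a strict local maximum of $f$. So in suitable Euclidean coordinates all the balls are locally the regions below graphs. Their union is the region below the maximum of these graphs, which follows a single circular arc on each side of $\tilde x$. The interior angle is at least $\pi$ because the union contains one of the balls. Compactness finishes the proof.
\end{proof}

From now on $t$ is as in Lemma \ref{boundary}. Let $B^+$ be the union of $B$ with the components of $X\setminus B$ which are discs. The surfaces $B$ and $B^+$ have the same number $b_0$ of components, and the same total genus $h$. If $m$ is the number of boundary curves of $B^+$, then
\begin{equation}\label{euler}
-\chi(B^+)=2h+m-2b_0 .
\end{equation}

\begin{lemma}\label{GB}
We have $M+\chi(B^+)\leq L/(2\pi t)$.
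\end{lemma}
\begin{proof}
Write $k_Q$ for the order of a zero $Q$. Let $\Theta_Q$ be the total angle at $Q$ of the arcs of $\partial B^+$ centered at $Q$. These arcs all have radius $\rho_Q$, so they occupy disjoint sets of directions at $Q$. The corners of $B^+$ have non-positive exterior angle, so the Gauss--Bonnet formula gives
\begin{equation}\label{GBeq}
2\pi\chi(B^+)+2\pi\sum_{Q\in B^+}k_Q\leq\sum_Q\Theta_Q .
\end{equation}
The centers with $\rho_Q\geq t$ contribute at most $L/t$ to the right-hand side.

Now let $Q$ be a center with $\rho_Q<t$. It is not one of the $P_i$ with $i\in I$, because $f(P_i)\leq-r_i\leq-2t$. Fix an optimal path to $Q$, which then has positive length. Extending it by any radius of an arc centered at $Q$ gives an optimal path, hence a geodesic. So this radius makes an angle at least $\pi$, on both sides, with the fixed path. Therefore
\[
\Theta_Q\leq2\pi(k_Q+1)-2\pi=2\pi k_Q .
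\]
We cancel these terms against the corresponding terms on the left of (\ref{GBeq}). The terms of the zeros $P_i$ with $i\in I$ remain, and they add up to $2\pi M$.
\end{proof}

It remains to bound $h$ and $m$. We use graphs with vertex set $I$, whose edges are paths between the corresponding zeros. Say that a cycle $Z$ in such a graph is \emph{light} if $\sum_{i\in Z}r_i\leq1/4$. Lemma \ref{moore}, with $S=2g-1$, reads:
\begin{equation}\label{light}
\text{a graph on $I$ with no light cycle has }b_1\leq M/8 .
\end{equation}

A \emph{bridge} between $i,j\in I$ is a path made of a geodesic of length less than $r_i-t$ from $P_i$ to some point, followed by a geodesic of length less than $r_j-t$ from that point to $P_j$. We allow $i=j$. Bridges lie in $U$.

Any path in $U$ between two of the zeros $P_i$, $i\in I$, is homotopic in $U$ to a chain of bridges. Indeed, cut it into pieces each of which lifts into an open ball $B(\widetilde P_i,r_i-t)$. Then join the ends of each piece to the center of its ball, and use the convexity of the ball. So we can choose a finite graph $G_0$ on $I$, whose edges are bridges, such that $G_0\to B$ is bijective on components and surjective on $H_1$.

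\begin{lemma}\label{genus}
We have $h\leq M/8$.
\end{lemma}
\begin{proof}
Let $G_1\subset G_0$ be a maximal subgraph on $I$ with no light cycle. Every other edge of $G_0$ forms a light cycle with edges of $G_1$. So $H_1(G_0,\R)$ is spanned by $H_1(G_1,\R)$ and the light cycles. By (\ref{light}), the light cycles span a subspace $E\subset H_1(B,\R)$ of codimension at most $M/8$.

A light cycle $Z$ gives a closed curve of length at most $2\sum_{i\in Z}r_i\leq1/2$. Since $K(X)=1$, the intersection number of two such curves is an integer of absolute value at most $1/4$, hence zero. So $E$ is isotropic. The intersection form of $B$ has rank $2h$, so its isotropic subspaces have codimension at least $h$.
\end{proof}

\begin{lemma}\label{necks}
We have $m\leq2b_0+M/4+2(L+V)/t$.
\end{lemma}
\begin{proof}
Let $Y$ be the closure of $X\setminus B^+$. Call a boundary curve of $Y$ \emph{long} if its length exceeds $t$. There are at most $L/t$ long curves. Let $A_1$ be the set of those curves which form the whole boundary of a component of $Y$, and let $A_2$ be the set of the other boundary curves.

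A component of $Y$ with connected boundary is not a disc, so it has positive genus. By Lemma \ref{leaf}, at most $4V$ curves of $A_1$ are not long.

For $a\in A_2$, let $2s_a$ be the distance in $Y$ from $a$ to the other boundary curves. Let $N_a$ be the open $s_a$-neighborhood of $a$ in $Y$. The sets $N_a$ are pairwise disjoint, and Lemma \ref{collar} gives
\begin{equation}\label{moat}
s_a\|a\|\leq\Vol(N_a).
\end{equation}

\textbf{First step: choosing arcs.} Order the pairs $\{a,b\}\subset A_2$ linearly, by non-decreasing distance in $Y$. Let $a^*$ be the partner of $a$ in the first pair which contains $a$. The pairs $\{a,a^*\}$ are the edges of a forest on $A_2$: in a cycle, the last pair would be the first pair of neither of its elements. Color this forest properly with two colors, and let $T$ be the larger color class. Then
\[
|A_2|\leq2|T|,\qquad\text{and}\qquad a^*\notin T\ \text{ for all }a\in T .
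\]
Let $T'$ consist of the curves $a\in T$ which are not long and satisfy $\Vol(N_a)\leq2t$. The second condition fails for at most $V/(2t)$ curves.

For $a\in T'$, take a path $\sigma_a$ of length $2s_a$ in $Y$ from $a$ to $a^*$. It meets $\partial Y$ only at its ends. Extend it at both ends by optimal paths. We obtain a path $e_a$ between two zeros $P_i,P_j$ with $i,j\in I$. Its length is at most $r_i+2s_a+r_j$, and it lies in $U$ except along $\sigma_a$.

Let $G_2$ be the graph on $I$ made of a spanning forest of $G_0$, which has $|I|-b_0$ edges, and of the edges $e_a$ for $a\in T'$. Then $b_1(G_2)\geq|T'|-b_0$.

\textbf{Second step: $G_2$ has no light cycle.} Suppose that $Z$ is one, and let $\beta$ be the corresponding closed curve. Since $r_i\geq2t$ for $i\in I$, the cycle has at most $1/(8t)$ vertices, and as many edges. The set $T_Z$ of those $a\in T'$ for which $e_a$ belongs to $Z$ is not empty, and
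\[
l(\beta)\leq\frac12+\sum_{a\in T_Z}2s_a .
\]
The curve $\beta$ meets $\partial Y$ only at the ends of the arcs $\sigma_a$ with $a\in T_Z$. No $a^*$ with $a\in T$ belongs to $T$. So $\beta$ meets each $a\in T_Z$ exactly once, and it crosses it there. Thus $\Int(\beta,a)=\pm1$ for every $a\in T_Z$.

Choose $a_0\in T_Z$ with $\|a_0\|$ least. Then $\|a_0\|\leq t$. By (\ref{bilinear}) and (\ref{moat}),
\[
1\leq\|a_0\|\,l(\beta)\leq\frac t2+\sum_{a\in T_Z}2s_a\|a\|\leq\frac t2+\frac{1}{8t}\cdot4t<1,
\]
which is absurd.

\textbf{Third step: counting.} By (\ref{light}) we now have $|T'|\leq b_0+M/8$. In the bound $m\leq|A_1|+2|T|$, each long curve is counted at most twice. Hence
\[
m\leq\frac{2L}{t}+4V+2\Big(b_0+\frac M8+\frac V{2t}\Big).
\]
The lemma follows since $4V\leq V/t$.
\end{proof}

We can now prove part (a). Equation (\ref{euler}) and Lemmas \ref{genus} and \ref{necks} give
\[
-\chi(B^+)\leq M/2+2(L+V)/t .
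\]
With Lemma \ref{GB} we get $tM/2\leq(2+\frac1{2\pi})L+2V$, which implies (\ref{goal}).

For $t<t'$, the set $B(t')$ lies in the interior of $B(t)$, so the curves $\partial B(t)$ are pairwise disjoint. On each of the finitely many intervals where $I(t)$ is constant, they are levels of one $1$-Lipschitz function. The coarea inequality therefore gives $\int_0^{1/400}L(t)\,dt\leq V$. Integrating (\ref{goal}), we obtain
\[
\frac{\Phi(\kappa)}{320000}=\frac18\sum_{i=1}^nk_ir_i^2=\int_0^{1/400}tM(t)\,dt\leq5V+\frac{V}{100}\leq6V .
\]
This proves part (a).

\subsection{The upper bound}
Write $\Phi=\Phi(\kappa)$ and $k_{\max}=\max k_i$. If $g<100$, or if $k_{\max}\geq g/2$, then $\Phi\gtrsim g$ and Lemma \ref{cylinder} proves (b). So we assume that $g\geq100$ and $k_{\max}<g/2$. Then $n\geq3$. By Subsection \ref{strata}, it is enough to find a suitable surface in $\cH(\kappa)$, of prescribed parity when all the $k_i$ are even.

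Put $\delta=1/(2C_0+2)\leq1/4$, with $C_0$ as in Lemma \ref{block}. Call an order $k$ \emph{small} if $k+1\leq g^\delta$, and \emph{large} otherwise. Since $\log(2g-1)\leq2\log g$, a zero of large order has $w_i\geq\delta/2$. Recall also that $\Phi\gtrsim g/\log^2g$. Hence
\begin{equation}\label{cheap}
\sum_{k_i\text{ large}}k_i\lesssim\Phi,\qquad g^{3/4}\lesssim\Phi,\qquad k_{\max}\lesssim\Phi .
\end{equation}

\textbf{First step: the blocks.} For each small $k$, apply Lemma \ref{block} with
\[
\ell=\left\lfloor\frac{\delta\log g}{\log(k+1)}\right\rfloor\geq\frac{\delta\log g}{2\log(k+1)} .
\]
The zeros of the resulting surface have total order at most $(k+1)^{(C_0+1)\ell}\leq\sqrt g$. Pass to a connected unramified cover whose number $\nu_k$ of zeros satisfies $\sqrt g/2<k\nu_k\leq\sqrt g$. This does not decrease the systole. Finally, multiply all lengths by $3/\ell$. We get a surface $Y_k$ with $\nu_k$ zeros of order $k$, such that
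\begin{equation}\label{blockarea}
\sys(Y_k)\geq3,\qquad\Vol(Y_k)=\frac{9\nu_k(k+1)}{\ell^2}\lesssim\nu_k\,k\,\frac{\log^2(1+k)}{\log^2(2g-1)} .
\end{equation}

\textbf{Second step: sorting the zeros.} Choose disjoint sets $J,J'\subset\{1,\ldots,n\}$, each with total order between $5\sqrt g$ and $5\sqrt g+k_{\max}$. This can be done by adding indices one at a time, since $g\geq100$ and $k_{\max}<g/2$.

For each small $k$, group the remaining indices of order $k$ into as many batches of size $\nu_k$ as possible. Then add to $J$ every index which is in no batch and not in $J'$. The indices added either have large order or are left over from the batches. The latter have total order at most $g^\delta\sqrt g\leq g^{3/4}$. Let $p$ and $q$ be the total orders of $J$ and $J'$. By (\ref{cheap}),
\[
p,q\geq5\sqrt g,\qquad p+q\lesssim\Phi .
\]
Each $k\nu_k$ is even, being the total order of the zeros of $Y_k$. So $p+q$ is even.

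Take one copy of $Y_k$ for each batch of order $k$. There are fewer than $4\sqrt g$ batches. If their number is odd, also take a square torus of side $3$. Call these surfaces $X_1,\ldots,X_m$, so that $m$ is even and $m<4\sqrt g+1$. By (\ref{blockarea}), their total area is $\lesssim\Phi$.

In each $X_j$, choose a horizontal segment $\sigma_j$ of length $1$ which avoids the zeros. The middle line of a row of squares contains one, and it is embedded because $\sys(X_j)\geq3$.

The numbers $p-m$ and $q-m$ are at least $9$, and their sum is even. Let $X_0\in\cH(p-m,q-m)$ be given by Lemma \ref{cylinder}, in a component to be chosen below. Let $\sigma_0$ be its horizontal saddle connection of length $1$. We have $\sys(X_0)\geq3$ and $\Vol(X_0)\lesssim\Phi$.

\textbf{Third step: gluing.} Slit each $X_j$ along $\sigma_j$. Glue the upper side of $\sigma_j$ to the lower side of $\sigma_{j+1}$, with indices modulo $m+1$. The left ends of the slits become one point, and so do the right ends. At each of these points, the angle is that of a zero of $X_0$ increased by $2\pi m$.

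We obtain a connected translation surface $X'$ with $\Vol(X')\lesssim\Phi$. It has one zero of order $p$, one of order $q$, and one of order $k_i$ for each $i\notin J\cup J'$. So its genus is $g$, and this is the sum of the genera of the $X_j$.

We claim that $\sys(X')\geq2$. Let $\Sigma$ be the image of the slits. It is a graph with two vertices, joined by $m+1$ edges of length $1$. Let $\gamma$ be a closed local geodesic of $X'$. If $\gamma\subset\Sigma$, its length is at least $2$. If $\gamma$ misses $\Sigma$, it is a closed local geodesic of some $X_j$, and its length is at least $3$.

Otherwise $\gamma$ contains an arc which is a local geodesic of some $X_j$, has both ends on $\sigma_j$, and has its interior disjoint from $\sigma_j$. Suppose that this arc is shorter than $2$. With a subsegment of $\sigma_j$ it then forms a loop shorter than $3$, which is contractible in $X_j$. By uniqueness of geodesics in the universal cover of $X_j$, the arc coincides with that subsegment. This contradiction proves the claim.

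Suppose now that all the $k_i$ are even. Since $m$ is even, all the zeros of $X_0,\ldots,X_m$ have even order. In each $X_j$, choose a symplectic basis which avoids the zeros and a disc containing $\sigma_j$. Together these form a symplectic basis of $X'$. By (\ref{parity}), the parity of $X'$ is the sum of the parities of the $X_j$. The genus of $X_0$ is at least $4$, so both parities occur in its stratum. Choosing the component of $X_0$, we can give $X'$ either parity.

\textbf{Fourth step: breaking up two zeros.} A zero of order $a+b$, with $a,b\geq1$, can be broken up into two zeros of orders $a$ and $b$. This surgery changes the translation structure only inside a disc of arbitrarily small radius $\rho$ around the zero, and it keeps the area. See \cite[Section 4.2]{KZ} and \cite[Section 8]{EMZ}. When all orders are even, it keeps the parity (\ref{parity}), because a symplectic basis can be chosen outside the disc.

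The surgery also has little effect on the systole. Fix an embedded cone of radius $\rho_0>\rho$ around the zero. Collapse the modified disc to a point, and stretch the annulus $\rho\leq r\leq\rho_0$ radially onto the cone. This defines a homotopy equivalence from the new surface to the old one, with Lipschitz constant $\rho_0/(\rho_0-\rho)$. So the systole decreases arbitrarily little when $\rho$ is small.

We apply this surgery repeatedly, breaking the zero of order $p$ into zeros of orders $k_i$, $i\in J$, and the zero of order $q$ into zeros of orders $k_i$, $i\in J'$. We obtain $X\in\cH(\kappa)$, in the prescribed component, with $\sys(X)\geq1$ and $\Vol(X)\lesssim\Phi$. This proves part (b), and completes the proof of Theorem \ref{main}.

\subsection{Proof of Corollary \ref{cor}}
The function $x\mapsto x\log^2(1+x)$ is convex for $x\geq0$. So in a stratum with $n$ zeros,
\[
\Phi(\kappa)\geq(2g-2)\,\frac{\log^2\big(1+(2g-2)/n\big)}{\log^2(2g-1)}\gtrsim g\,\frac{\log^2(1+g/n)}{\log^2g}.
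\]
If the orders differ from each other by at most $1$, they are all at most $4g/n$, and the reverse inequality holds up to a universal factor. This gives (i).

For (ii), note that $\Phi(\kappa)/(2g-2)$ is the mean of the numbers $w_i^2\in(0,1]$ for the probability weights $k_i/(2g-2)$. This mean stays away from $0$ if and only if, for some $\varepsilon>0$, the indices with $w_i\geq\varepsilon$ have total weight at least $\varepsilon$. As $g\to\infty$, this is the stated condition. \qed

\begin{thebibliography}{99}
\small
\bibitem{AHL} N. Alon, S. Hoory, N. Linial, \emph{The Moore bound for irregular graphs}, Graphs Combin. 18 (2002), 53--57.
\bibitem{ADDJS} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph, J. Soares, \emph{On sparse spanners of weighted graphs}, Discrete Comput. Geom. 9 (1993), 81--100.
\bibitem{BPS} F. Balacheff, H. Parlier, S. Sabourau, \emph{Short loop decompositions of surfaces and the geometry of Jacobians}, Geom. Funct. Anal. 22 (2012), 37--73.
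\bibitem{BG} C. Boissy, S. Geninska, \emph{Systoles in translation surfaces}, Bull. Soc. Math. France 149 (2021), 417--438.
\bibitem{BoS} B. Bollob\'as, E. Szemer\'edi, \emph{Girth of sparse graphs}, J. Graph Theory 39 (2002), 194--200.
\bibitem{B1} J. Boulanger, \emph{Lower bound for KVol on the minimal stratum of translation surfaces}, arXiv:2310.00130.
\bibitem{B2} J. Boulanger, \emph{Algebraic interaction strength for translation surfaces with multiple singularities}, arXiv:2509.05210.
\bibitem{BLM} J. Boulanger, E. Lanneau, D. Massart, \emph{Algebraic intersection in regular polygons}, arXiv:2110.14235.
\bibitem{BR} K. Bou-Rabee, \emph{Quantifying residual finiteness}, J. Algebra 323 (2010), 729--737.
\bibitem{BMM} P. Buser, E. Makover, B. Muetzel, \emph{Translation surfaces with large systoles}, J. Topol. Anal. 18 (2026), 1489--1504.
\bibitem{BuS} P. Buser, P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. 117 (1994), 27--56.
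\bibitem{CKM1} S. Cheboui, A. Kessi, D. Massart, \emph{Algebraic intersection for translation surfaces in a family of Teichm\"uller disks}, arXiv:2007.10847.
\bibitem{CKM2} S. Cheboui, A. Kessi, D. Massart, \emph{Algebraic intersection for translation surfaces in the stratum $\cH(2)$}, C. R. Math. 359 (2021), 65--70.
\bibitem{CHMW} T. Columbus, F. Herrlich, B. Muetzel, G. Weitze-Schmith\"usen, \emph{Systolic geometry of translation surfaces}, arXiv:1809.10327.
\bibitem{Do} B. Dozier, \emph{Translation surfaces with logarithmically growing systole}, arXiv:2611.21853.
\bibitem{EMZ} A. Eskin, H. Masur, A. Zorich, \emph{Moduli spaces of Abelian differentials: the principal boundary, counting problems, and the Siegel--Veech constants}, Publ. Math. IH\'ES 97 (2003), 61--179.
\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.
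\bibitem{Ha} P. Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. 86 (1964), 705--727.
\bibitem{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.
\bibitem{JiP} M. Jiang, H. Pan, \emph{Algebraic intersection for hyperbolic surfaces}, preprint, 2024.
\bibitem{JP} C. Judge, H. Parlier, \emph{The maximum number of systoles for genus two Riemann surfaces with abelian differentials}, Comment. Math. Helv. 94 (2019), 399--437.
\bibitem{KZ} M. Kontsevich, A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.
\bibitem{Ma} G. A. Margulis, \emph{Explicit constructions of graphs without short cycles and low density codes}, Combinatorica 2 (1982), 71--78.
\bibitem{MM} D. Massart, B. Muetzel, \emph{On the intersection form of surfaces}, Manuscripta Math. 143 (2014), 19--49.
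\bibitem{Zo} A. Zorich, \emph{Explicit Jenkins--Strebel representatives of all strata of Abelian and quadratic differentials}, J. Mod. Dyn. 2 (2008), 139--185.
\bibitem{SHB} \emph{Short homology bases of translation surfaces with one or two cone points}, preprint, arXiv:2612.14049.
\end{thebibliography}

\end{document}
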